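\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Maps from enveloping algebras of graded Lie algebras]
{Maps from enveloping algebras of graded Lie algebras and the noetherian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a just infinite, positively graded Lie algebra over an algebraically closed field of characteristic zero. We prove that if some homomorphism from $U(L)$ is injective on $L$ but not on $U(L)$, then $U(L)$ is neither left nor right noetherian. Nothing is assumed about the growth of $L$ or about the target. As a result, the Sierra--Walton conjecture holds for every $\mathbb Z$-graded Lie algebra with finite-dimensional degree zero part that embeds in an associative algebra of growth $\exp(o(\sqrt n))$.
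\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $0$. The Sierra--Walton conjecture \cite[Conjecture~0.1]{SW14}, which goes back to a question in \cite{AS}, asserts that $U(L)$ is noetherian only if the Lie algebra $L$ is finite-dimensional. Sierra and Walton settled the case of the positive Witt algebra $W_+$. Their elementary proof \cite{SW16} constructs maps from $U(W_+)$ to Artin--Schelter regular algebras, computes the kernels, and finds one that is not finitely generated on either side. We show that, for a large class of Lie algebras, the mere existence of a map with nonzero kernel is enough.

\begin{definition}
Unless another grading is specified, a \emph{graded} Lie algebra is one of the form $L=\bigoplus_{n\ge1}L_n$ with $\dim L_n<\infty$. The ideals $L_{\ge n}$ are its \emph{tails}. We call $L$ \emph{just infinite} if it is infinite-dimensional and each nonzero graded ideal contains a tail.
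\end{definition}

An infinite-dimensional graded Lie algebra with noetherian enveloping algebra has a just infinite quotient with the same property. So the conjecture for graded Lie algebras is a statement about just infinite ones. Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:main}]\label{ithm1}
Let $L$ be a just infinite graded Lie algebra. Suppose that there is an algebra homomorphism $U(L)\to A$ that is injective on $L$ and has nonzero kernel. Then $U(L)$ is neither left nor right noetherian.
\end{theorem}

The algebra $A$ is arbitrary and the map need not be graded. For example, it suffices that some nonzero element of $U(L)$ annihilates the adjoint module. The maps $\lambda_a$ and $\phi$ of \cite{SW16} satisfy the hypothesis for $L=W_+$.

Comparing growth is one way to produce a kernel, and for this $L$ need not be just infinite. We say that an algebra $A$ has \emph{growth $\exp(o(\sqrt n))$} if $\log\dim (\kk+X)^n=o(\sqrt n)$ for each finite-dimensional subspace $X\subseteq A$.

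\begin{theorem}[Corollary~\ref{cor:growth}]\label{ithm2}
Let $L$ be an infinite-dimensional $\mathbb Z$-graded Lie algebra with $\dim L_0<\infty$. If $L$ is a Lie subalgebra of an associative algebra of growth $\exp(o(\sqrt n))$, then $U(L)$ is neither left nor right noetherian.
\end{theorem}

The threshold is the growth of $U(W_+)$ itself. Theorem~\ref{ithm1} also applies to Lie algebras of faster growth; see Corollary~\ref{cor:relative}.

We compare these results with earlier work. The conjecture was proved for simple $\mathbb Z$-graded Lie algebras of polynomial growth in \cite{SW14}, for simple $\mathbb Z^n$-graded Lie algebras by Andruskiewitsch and Mathieu \cite{AM}, and for perfect $\mathbb Z^n$-graded Lie algebras by Mathieu \cite{Ma}. Buzaglo \cite{Bu} and Buzaglo and Ingalls \cite{BI} proved it for Lie algebras of vector fields on curves. The results in the simple and perfect cases rest on the classification of simple graded Lie algebras. A nonzero positively graded Lie algebra is never perfect, and no classification of the just infinite ones is available. They belong to the residually nilpotent case, which is left open in \cite{Ma}. In positive characteristic, Summerfield and Topley \cite{ST} treat graded Lie algebras of polylogarithmic growth.

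The proof of Theorem~\ref{ithm1} has to account for two different causes of non-noetherianity. One is the cause found in \cite{SW16}, which appears when $L$ acts by vector fields. The other appears when $L$ is close to an associative algebra, or to the skew elements of one, and so contains infinitely many powers of a single element. We show that a nonzero kernel always leads to one of the two.

We do not prove the full conjecture, even for graded Lie algebras. By Theorem~\ref{ithm1}, what remains of the graded case is precisely the following.

\begin{question}
Let $L$ be a just infinite graded Lie algebra such that every faithful $L$-module is a faithful $U(L)$-module. Can $U(L)$ be noetherian?
\end{question}

We use these conventions. The degree of a homogeneous element $y$ is $|y|$, and $\hilb M=\sum_n(\dim M_n)t^n$. \emph{Cofinite} means of finite codimension. We write $L_K=L\otimes K$ for a field extension $K$ of $\kk$. The augmentation ideal of $U(L)$ is $\omega$. The Poincar\'e--Birkhoff--Witt filtration on $U(L)$ and its quotients is $F_m$, and we call $m$ the \emph{order}. The anti-automorphism $u\mapsto u^*$ of $U(L)$ with $y^*=-y$ for $y\in L$ shows that the left and right noetherian conditions agree.

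Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:der} rules out actions by derivations, and Section~\ref{sec:poisson} applies this to Poisson ideals. In Section~\ref{sec:reduce} we pass from a nonzero kernel to a quotient spanned by elements of bounded order. In Section~\ref{sec:bounded} we show that such quotients are finite-dimensional. The main results are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We will often use the fact that a Lie algebra $M$ generated by a subspace $Y$ satisfies $M=Y+[M,Y]$.

\begin{lemma}\label{lem:basic}
Let $L$ be a graded Lie algebra with $U(L)$ noetherian.
\begin{enumerate}
\item[(a)] $U(L_K)$ is noetherian for every field extension $K$ of $\kk$.
\item[(b)] Every subquotient of $L_K$ has a noetherian enveloping algebra. It is finitely generated, and it is finite-dimensional if it is abelian.
\item[(c)] Suppose that $\dim L=\infty$. Then $\hilb U(L)$ converges on $[0,1)$. For some $\epsilon>0$ we have $\hilb L\ge\epsilon/(1-t)$ for $t$ near $1$, and $\dim U(L)_{\le n}\ge\exp(\epsilon\sqrt n)$ for $n\gg0$. For each cofinite graded subalgebra $H$ and each $N$, the ratio $\hilb U(H)/(\hilb L)^N$ tends to infinity as $t\to1$.
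\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a result of de Jong \cite[\S5]{ASZ}, and we recall the argument. Put $U=U(L)$ and let $I$ be a graded right ideal of $U\otimes K$. Let $X_n$ be the closure of the $K$-point $(I_i)_{i\le n}$ in the product of the Grassmannians of the $U_i$. The projections $X_{n+1}\to X_n$ are surjective, so we can choose compatible $\kk$-points. Being a right ideal, and needing a generator in a given degree, are closed conditions. We obtain a right ideal of $U$ that needs a generator in every degree where $I$ does. So $I$ is finitely generated.

(b) This is standard; see \cite[Lemma~2.1]{AM}.

(c) Noetherian connected graded algebras have subexponential growth \cite{SZ}, which gives convergence. If $L$ is generated in degrees $\le c$, then it is nonzero in at least one of any $c$ consecutive positive degrees. This bounds $\hilb L$ from below. It also gives independent $y_1,y_2,\dots\in L$ with $|y_j|\le cj$, and the $2^s$ squarefree ordered monomials in $y_1,\dots,y_s$ have degree $\le cs^2$. Finally, $\hilb U(H)\ge(\hilb H)^{N+1}/(N+1)!$.
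\end{proof}

In particular $[L_{\ge n},L_{\ge n}]$ contains a tail, and so does each term of the lower central series of $L_{\ge n}$. From now until the end of Section~\ref{sec:bounded}, we assume that
\[
\textit{$L$ is a just infinite graded Lie algebra and $U(L)$ is noetherian.}\tag{$\dagger$}
\]
Each nonzero tail then has zero centralizer, since otherwise some tail would be abelian. The second part of the next lemma is a graded version of a result in \cite[\S3]{Ma}.

\begin{lemma}\label{lem:inherit}
For each field extension $K$, the Lie algebra $L_K$ is just infinite. So is every cofinite graded ideal of $L_K$.
\end{lemma}

\begin{proof}
Let $w\in L_K$ be nonzero and homogeneous. Specialize its coefficients to get a nonzero element of $L$. This generates an ideal containing a tail. Ranks cannot increase under specialization, so the same holds for $w$.

Let $H$ be a cofinite graded ideal of $L_K$, and let $M$ be maximal among the graded ideals of $H$ of infinite codimension. For homogeneous $y\in L_K$, the map $\ad y\colon M\to H/M$ is $H$-linear and kills $[M,M]$. Its image is therefore a finite-dimensional graded ideal of $H/M$, and is zero by maximality. Hence $M$ is an ideal of $L_K$, and $M=0$.
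\end{proof}

Thus results proved under $(\dagger)$ apply to every cofinite graded ideal of $L$. The next lemma turns the noetherian hypothesis into information about the adjoint action. The isomorphism in its proof is a case of the description of the enveloping algebra of a pre-Lie algebra \cite{OG,Fo}. A \emph{Poisson ideal} of the symmetric algebra $S(L)$ is an ideal stable under $\ad L$.

\begin{lemma}\label{lem:fock}
Let $x$ be an indeterminate on which $L$ acts trivially. The $L$-stable ideals of $S(L)$, and those of $S(L)[x]$, satisfy the ascending chain condition. Each $F_mU(L)$ is a noetherian $L$-module under the adjoint action.
\end{lemma}

\begin{proof}
For homogeneous $y\in L$ and $f\in S(L)$ put
\[
y\star f=(\ad y)(f)+|y|\,yf .
\]
Since $y\mapsto|y|y$ is a derivation of $L$, this is an action of $L$. The map $U(L)\to S(L)$, $u\mapsto u\star1$, is filtered. Its associated graded map is the automorphism of $S(L)$ induced by $y\mapsto|y|y$. So $(S(L),\star)\cong U(L)$ as left modules.

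An $L$-stable ideal of $S(L)$ is a $\star$-submodule. Likewise, an $L$-stable ideal of $S(L)[x]$ corresponds to a left ideal of the noetherian ring $U(L)[x]$. Finally, the $\star$-subquotient $S^{\ge m}(L)/S^{\ge m+1}(L)$ is $S^m(L)$ with the adjoint action.
\end{proof}

\section{Actions by derivations}\label{sec:der}

We show here that $L$ has no faithful action by matrices or by vector fields. Central polynomials are used for a similar purpose in \cite{Ma}.

\begin{lemma}\label{lem:linear}
Let $K$ be a field extension of $\kk$. Every homomorphism $\rho\colon L\to\mf{gl}_m(K)$ kills a tail.
\end{lemma}

\begin{proof}
Extending scalars, we may assume that $K=\kk$. For $n\gg0$ the Lie algebra $\rho(L_{\ge n})$ is independent of $n$, and it is perfect. Suppose that it is nonzero. Replacing $L$ by a tail, we get a surjection $\pi\colon L\to\mf s$ with $\mf s$ simple and finite-dimensional.

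By Burnside's theorem, $\omega$ maps onto $\End(\mf s)$. Evaluate a multilinear central polynomial for this matrix algebra on suitable homogeneous elements of $\omega$. This gives a homogeneous $u\in\omega$ acting on $\mf s$ as a nonzero scalar. The image of $L$ in $\mf s[t]$ under $y\mapsto t^{|y|}\pi(y)$ is then stable under multiplication by $t^{|u|}$. So it contains an infinite-dimensional abelian subalgebra, contrary to Lemma~\ref{lem:basic}(b).
\end{proof}

The next lemma isolates the mechanism behind \cite[Theorem~3.3]{SW16}. The formula in its proof is classical; compare \cite{KOU}.

\begin{lemma}\label{lem:wronskian}
If $M$ is an infinite-dimensional $K$-subalgebra of $K[[z]]\partial$, then $U(M)$ is not noetherian.
\end{lemma}

\begin{proof}
Let $f\partial$ act on $K[[z]][\lambda]/(\lambda^2)$ as $D_f=f\partial+\lambda f'$. We have
\[
D_fD_m=fm\,\partial^2+\bigl((1+\lambda)fm'+\lambda f'm\bigr)\partial+\lambda fm''+\lambda^2f'm'.
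\]
Take $m=gh'-g'h$ and sum over cyclic permutations of $f,g,h$. It follows that the standard polynomial of degree $3$ in $f\partial,g\partial,h\partial$ acts as multiplication by $\lambda(1-\lambda)\Wr(f,g,h)$, where $\Wr$ is the Wronskian.

Let $J\subseteq U(M)$ be the annihilator of $K[[z]]$. Then $J$ contains these standard polynomials. So $J\cdot1$ contains $\lambda\Wr(f,g,h)$ for all $f\partial,g\partial,h\partial\in M$. For independent $f,g$ the map $\Wr(f,g,-)$ has a two-dimensional kernel, so $J\cdot1$ is infinite-dimensional. But $\omega\cdot1\subseteq\lambda K[[z]]$, and so $J\omega\cdot1=0$. Thus $J/J\omega$ is infinite-dimensional, and $J$ is not finitely generated as a right ideal.
\end{proof}

We need Cartan's classification of primitive Lie algebras, in the following form \cite{Gu}. \emph{Over an algebraically closed field of characteristic $0$, let $\mf m$ be an infinite-dimensional Lie algebra with a cofinite maximal subalgebra containing no nonzero ideal. Then $\mf m$ is a dense subalgebra of a Lie algebra of formal vector fields of type $W$, $S$, $CS$, $H$, $CH$ or $K$.}

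\begin{proposition}\label{prop:field}
Every action of $L$ by derivations on a field $K$ of finite transcendence degree over $\kk$ kills a tail.
\end{proposition}

\begin{proof}
Suppose that the action has a nonzero kernel $C$. The top-degree components of elements of $C$ span a nonzero graded ideal, so $C$ is cofinite. By Lemma~\ref{lem:linear}, a tail acts trivially on $L/C$. Thus $C\supseteq[L_{\ge n},L]$ for some $n$, and $C$ contains a tail. It remains to show that the action cannot be faithful.

Assume that $L\subseteq\Der K=\bigoplus_{i=1}^dK\partial_i$, where the $\partial_i$ are the partial derivatives for a transcendence basis. Their common kernel is $\kk$. Taylor expansion $f\mapsto\sum_\alpha\partial^\alpha(f)z^\alpha/\alpha!$ induces a homomorphism of $K$-Lie algebras $L_K\to\Der K[[z_1,\dots,z_d]]$. Let $L^{(j)}$ consist of the elements whose images vanish to order $\ge j$ at the origin. Explicitly, $\sum_s y_s\otimes c_s\in L^{(j)}$ if and only if $\sum_sc_s\partial^\alpha(y_s)=0$ for all $|\alpha|<j$, where $\partial^\alpha$ is applied to the coefficients of $y_s$. In particular $L\cap L^{(1)}=0$. Differentiating these equations gives
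\[
(1\otimes\partial_i)L^{(j+1)}\subseteq L^{(j)}.
\]

Put $G^j=\bigoplus_n\bigl(L^{(j)}\cap(L_K)_n\bigr)$. Since $[G^2,G^2]\subseteq G^3$, Lemma~\ref{lem:basic}(b) gives $G^2_n=G^3_n$ for $n\gg0$. For such $n$ the space $G^2_n$ is stable under every $1\otimes\partial_i$. Its reduced echelon basis therefore lies in $L_n$, and so $G^2_n=0$. Hence $\dim L_n\le d+d^2$ for $n\gg0$.

Now extend scalars to $\overline K$. The subalgebra $L^{(1)}$ is cofinite and contains no tail. Choose a subalgebra $M\supseteq L^{(1)}$ maximal subject to containing no tail, and a minimal subalgebra $M'\supsetneq M$. Then $M'$ contains a tail. Let $\mf m$ be the quotient of $M'$ by its largest ideal contained in $M$. If $\mf m$ were finite-dimensional, the first paragraph's use of Lemma~\ref{lem:linear} would put a tail in $M$. So Cartan's classification applies to $\mf m$.

Apart from $\overline K[[z]]\partial$, each algebra on the list is the completion of a graded Lie algebra that contains, as a graded subalgebra, the Poisson algebra $\overline K[p,q]$ or its quotient by the constants. This subalgebra is generated by finitely many homogeneous elements, whose commutators of length $\le s$ span a space of dimension $\ge\epsilon s^2$. By density, these generators are the lowest terms of elements of $\mf m$. Taking lowest terms shows that the commutators of length $\le s$ in those elements also span a space of dimension $\ge\epsilon s^2$. This is impossible, because $\dim L_n$ is bounded. Therefore $\mf m\subseteq\overline K[[z]]\partial$, which contradicts Lemmas~\ref{lem:wronskian} and~\ref{lem:basic}(b).
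\end{proof}

\begin{corollary}\label{cor:affine}
Every action of $L$ by derivations on a finitely generated commutative algebra $T$ kills a tail.
\end{corollary}

\begin{proof}
For $j\gg0$, the algebra $T$ embeds in the product of the rings $T_{\mf p}/\mf p^jT_{\mf p}$, over its associated primes $\mf p$. These primes are stable under derivations \cite{Se}. By Proposition~\ref{prop:field}, a tail acts trivially on each residue field, and hence acts linearly over that field on each $\mf p^iT_{\mf p}/\mf p^{i+1}T_{\mf p}$. By Lemma~\ref{lem:linear}, a smaller tail kills these spaces for $i<j$. The $j$-th term of its lower central series then kills $T$.
\end{proof}

\section{Poisson ideals}\label{sec:poisson}

The argument in this section uses leading variables, as in differential algebra. That technique was applied to $S(W_+)$ by Petukhov and Sierra \cite{PS}.

\begin{proposition}\label{prop:poisson}
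Every nonzero Poisson ideal $P$ of $S(L)$ contains $S^N(L_{\ge n})$ for some $N$ and $n$.
\end{proposition}

\begin{proof}
First suppose that $P$ is prime, and let $K$ be the fraction field of $S(L)/P$. Fix a homogeneous basis $\{e_i\}$ of $L$. For $g\in S(L)$ put $dg=\sum_ie_i\otimes\partial g/\partial e_i\in L_K$. Let $C$ be the $K$-span of the $dg$ with $g\in P$. Then $L_K/C$ is the module of differentials of $K$ over $\kk$.

Choose $0\ne f\in P$ of least polynomial degree, so that $df\neq0$. Let $w$ be the top-degree component of $df$, and choose $c$ with $f\in S(L_{\le c})$. Take homogeneous $y_1,\dots,y_m\in L_{\ge c}$, where $m\ge1$. Put $s=\sum|y_j|$ and $\delta=\ad y_m\cdots\ad y_1$. By the Leibniz rule,
\[
\delta(f)=\sum_i\frac{\partial f}{\partial e_i}\,\delta(e_i)+g,
\]
where $g$ collects the terms in which the $y_j$ do not all act on the same variable. Every variable in $g$ has degree $\le s-\min_j|y_j|+c\le s$. Hence
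\[
d(\delta f)\equiv\delta(df)\pmod{(L_K)_{\le s}}.
\]
So $\delta(w)$, if nonzero, is the top-degree component of an element of $C$. The elements $\delta(w)$ span a nonzero graded ideal of $(L_K)_{\ge c}$, which is cofinite by Lemma~\ref{lem:inherit}. Thus $C$ is cofinite, and $K$ has finite transcendence degree. By Proposition~\ref{prop:field} we have $[L_{\ge n},L]\subseteq P$ for some $n$. So $P$ contains a tail.

For general $P$ we use two facts about differential ideals in characteristic $0$ \cite{Ka}. First, under the ascending chain condition (Lemma~\ref{lem:fock}), $\sqrt P$ is a finite intersection of Poisson primes. So $L_{\ge n}\subseteq\sqrt P$ for some $n$. Second, if $y^j\in P$ and $\delta$ is a derivation preserving $P$, then $\delta(y)^{2j-1}\in P$. Let $y_1,\dots,y_r$ generate the Lie algebra $L_{\ge n}$. Each $y\in L_{\ge n}$ has the form $\sum c_iy_i+\sum[z_i,y_i]$ with $c_i\in\kk$ and $z_i\in L$. So there is a single $N$ with $y^N\in P$ for all $y\in L_{\ge n}$. Now polarize.
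\end{proof}

\section{Reduction to quotients of bounded order}\label{sec:reduce}

Call a quotient $A$ of an enveloping algebra \emph{bounded} if $A=F_rA$ for some $r$. The aim of this section is the following result.

\begin{proposition}\label{prop:reduce}
Suppose that $U(L)$ has a nonzero graded ideal meeting $L$ trivially. Then for some $n$ the algebra $U(L_{\ge n})$ has an infinite-dimensional bounded graded quotient.
\end{proposition}

\begin{notation}[admissible pairs, $A$, $R$]
A pair $(H,J)$ is \emph{admissible} if $H$ is a cofinite graded ideal of $L$, and $J$ is a nonzero $\ad L$-stable graded ideal of $U(H)$ with $J\cap H=0$. For such a pair put $A=U(H)/J$ and $R=\gr A=S(H)/\gr J$. We write $R^m=F_mA/F_{m-1}A$.
\end{notation}

By Lemma~\ref{lem:fock}, each $F_mA$ is a noetherian graded $L$-module. It therefore has a Krull dimension, which is an ordinal. On noetherian graded modules of Krull dimension $\le\kappa$, let $\ell_\kappa$ denote length modulo modules of Krull dimension $<\kappa$. This function is finite and additive \cite[Chapter~6]{MR}.

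\begin{lemma}[$\kappa$, $e$]\label{lem:invariants}
Let $(H,J)$ be admissible.
\begin{enumerate}
\item[(a)] The Krull dimensions of the $F_mA$ have a maximum $\kappa$, and the number $e=\limsup_m\log\ell_\kappa(F_mA)/\log m$ lies in $[0,\infty)$.
\item[(b)] If $H_1\subseteq H$ is a cofinite graded ideal of $L$, then $(H_1,J\cap U(H_1))$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:poisson}, some tail $L_{\ge n}\subseteq H$ generates an ideal $\mf n$ of $R$ with $\mf n^N=0$. Let $M_j\subseteq R^j$ be the image of $S^j(L_{\ge n})$. The order $m$ part of $\mf n^j/\mf n^{j+1}$ is a quotient of $S^{m-j}(H/L_{\ge n})\otimes M_j$. The first factor here is finite-dimensional, with trivial composition factors. So $F_mA$ has a filtration whose length is polynomially bounded in $m$, and whose factors are quotients of shifts of $M_0,\dots,M_{N-1}$. This proves (a).

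It also shows that $\hilb A\le(1-t)^{-s}\sum_{j<N}(\hilb L)^j$, where $s=\dim H/L_{\ge n}$. By Lemma~\ref{lem:basic}(c), $U(H_1)$ cannot embed in $A$. This proves (b).
\end{proof}

Let $\kappa$ be the least value that occurs for an admissible pair. Let $e_0$ be the infimum of $e$ over the pairs with this $\kappa$. Call an admissible pair \emph{small} if it has this $\kappa$ and has $e<e_0+1$. Small pairs exist under the hypothesis of Proposition~\ref{prop:reduce}. Smallness is preserved by the operation in Lemma~\ref{lem:invariants}(b), since that operation replaces each $F_mA$ by a submodule.

\begin{lemma}\label{lem:weights}
Let $(H,J)$ be small and let $x\in H$ be nonzero and homogeneous. Then $x^jL_{\ge n}=0$ in $R$ for some $j$ and $n$.
\end{lemma}

\begin{proof}
Put $H'=H_{>|x|}$. We may replace $H$ by $\kk x\oplus H'$ and $J$ by its intersection with the smaller enveloping algebra. The new pair is small, and the new $\gr J$ is contained in the old one. So assume that $H=\kk x\oplus H'$, and write $U(H)=\bigoplus_jx^jU(H')$.

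\smallskip\noindent\emph{Step 1: leading coefficients.}
The leading coefficients in $x$ of the elements of $J$ form a nonzero $L$-stable graded ideal $J'$ of $U(H')$. We claim that $J'\cap H'\ne0$. Otherwise $(H',J')$ is admissible; put $A'=U(H')/J'$. Filter $F_mA$ by degree in $x$. The $j$-th factor maps onto a shift of $F_{m-j}A'$. So $(H',J')$ has the same $\kappa$, by minimality, and
\[
\sum_{i\le m}\ell_\kappa(F_iA')\le\ell_\kappa(F_mA).
\]
Hence $m\,\ell_\kappa(F_mA')\le\ell_\kappa(F_{2m}A)$. The invariant $e$ of $(H',J')$ is then less than $e_0$, which is absurd.

\smallskip\noindent\emph{Step 2: a family of filtrations.}
Fix an ordered homogeneous basis of $H'$. For real $\theta\ge1$, give the ordered monomial $x^jy_1\cdots y_s$ the \emph{weight} $j\theta+s$. This defines a filtration of $U(H)$ with associated graded ring $S(H')[x]$. Let $P_\theta$ be the associated graded ideal of $J$, so that $P_1=\gr J$. An element $z\in H'$ acts on $S(H')[x]$ by a derivation preserving $P_\theta$. It acts on $H'$ by $\ad z$. It sends $x$ to $[z,x]$ if $\theta=1$, and to $0$ if $\theta>1$. Put
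\[
\Omega=\{\theta\ge1: x^jL_{\ge n}\subseteq P_\theta\text{ for some }j,n\}.
\]
We must show that $1\in\Omega$.

\smallskip\noindent\textbf{Claim.} \emph{Suppose that $P_\theta$ contains $x^jy+g$, where $y\in H'$ is nonzero and homogeneous and $g\in S^{\ge2}(H')[x]$. Then $\theta\in\Omega$.}

\smallskip\noindent\emph{Proof of Claim.}
Let $T=(S(H')[x]/P_\theta)[x^{-1}]$, and let $\mf n\subseteq T$ be the ideal generated by $H'$. The elements of $H'$ that map into $\mf n^2$ form a graded ideal of $H'$ containing $y$. This ideal is cofinite, so $\mf n/\mf n^2$ is finitely generated over $\kk[x^{\pm1}]$.

Grade $T$ by the quantity $\text{degree}-(|x|/\theta)\cdot\text{weight}$. This is $0$ on $x$ and at least $1$ on homogeneous elements of $H'$. By the graded Nakayama lemma, $T$ is a finitely generated algebra. Corollary~\ref{cor:affine} shows that a tail acts trivially on $T$. Its brackets with $H'$ vanish in $T$, so some tail $L_{\ge n}$ maps to zero in $T$.

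Let $Y$ be a finite-dimensional generating space of $L_{\ge n}$, and choose $i$ with $x^iY\subseteq P_\theta$. Applying the derivations above gives $x^{i+1}[H',Y]\subseteq P_\theta$. Hence $x^{i+1}L_{\ge n}\subseteq P_\theta$, and the claim follows.

\smallskip\noindent\emph{Step 3: moving $\theta$ down to $1$.}
By Step~1, $J$ contains an element with leading term $x^jy$ in $x$, where $y\in H'$ is nonzero and homogeneous. For $\theta\gg0$ this is its top-weight part, so $\theta\in\Omega$ by the claim. Moreover $\Omega$ is open in $[1,\infty)$. Indeed, if $x^jy$ is the top-weight part of some $f\in J$ for one $\theta$, then it is so for all nearby $\theta$, and the claim applies again.

It now suffices to show that $(\theta_0,\infty)\subseteq\Omega$ implies $\theta_0\in\Omega$. Filter $U(H)$ lexicographically, first by $\theta_0$-weight and then by degree in $x$. Let $P^+$ be the associated graded ideal of $J$. It is stable under $H'$, which acts trivially on $x$. By Lemma~\ref{lem:fock}, it is generated as an $H'$-stable ideal by the top parts of finitely many homogeneous $f_i\in J$.

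For $\theta$ slightly larger than $\theta_0$, these are also the top $\theta$-weight parts of the $f_i$. So $P^+\subseteq P_\theta$. Both ideals have the Hilbert series of $J$, so they are equal. Since $\theta\in\Omega$, some $x^jy$ as above is the lexicographic top part of an element $f\in J$. The top $\theta_0$-weight part of $f$ is $x^jy+g$, where the monomials of $g$ have the same weight and lower degree in $x$. Each of them has at least two factors from $H'$. By the claim, $\theta_0\in\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Take a small pair $(H,J)$. Some $S^N(L_{\ge n})$ vanishes in $R$. Apply Lemma~\ref{lem:weights} to a homogeneous basis of $H_{<n}$. We find $m\ge1$ and $n'$ such that $R^mL_{\ge n'}=0$. Thus $R^{m+1}$ is finite-dimensional. So $(F_{m+1}A)_{\ge D}=(F_mA)_{\ge D}$ for some $D$ with $L_{\ge D}\subseteq H$. This space is then a left ideal of $A$, and it contains $L_{\ge D}$.

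Consequently the image $A'$ of $U(L_{\ge D})$ in $A$ lies in the noetherian $L$-module $F_mA$. The ascending chain of submodules $F_rA'$ must stabilize. So $A'$ is bounded, and it is infinite-dimensional because it contains $L_{\ge D}$.
\end{proof}

\section{Bounded quotients}\label{sec:bounded}

\begin{proposition}\label{prop:bounded}
Every bounded graded quotient of $U(L)$ is finite-dimensional.
\end{proposition}

We argue by contradiction. We will show that $L$ contains almost all of an associative algebra, or almost all of its skew elements. The conclusion is modelled on Herstein's theorems about Lie ideals \cite{He}, but here $L$ is only a subalgebra, and the noetherian hypothesis replaces the ideal condition.

Put $U=U(L)$. Suppose that $A=U/J=F_rA$ is an infinite-dimensional graded quotient, and choose $J$ maximal. Then every nonzero graded ideal of $A$ is cofinite. So $A$ is prime, and it has no nonzero finite-dimensional graded one-sided ideal. Since $A$ is bounded, the image of $L$ is infinite-dimensional, and we regard $L$ as a subspace of $A$. By Lemma~\ref{lem:fock}, $A$ is a noetherian $L$-module under the adjoint action.

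Some homogeneous element of $L$ is not nilpotent in $A$. This follows from Jacobson's theorem \cite[Chapter~VIII]{Ja} that, in an artinian ring, a set of nilpotent elements closed under commutators generates a nilpotent subring. We apply it to $\bigcup_nL_n$ in the Goldie quotient ring of $A$.

\begin{notation}[$A^e$, $\iota$, $B$, $\mf p_n$, $\mf q_n$]
Let $A^e=A\otimes A^{\mathrm{op}}$, acting on $A$ by $(a\otimes b)\cdot v=avb$. Define $\iota\colon U\to A^e$ by $\iota(y)=y\otimes1-1\otimes y$ for $y\in L$. Put $B=\iota(U)$ and $B_+=\iota(\omega)$. Note that $B\cdot L\subseteq L$. Put $\mf p_n=A\otimes A_{\ge n}$ and $\mf q_n=A_{\ge n}\otimes A$; these are ideals of $A^e$.
\end{notation}

We begin with a graded analogue of a familiar lemma of Martindale on centrally closed prime rings.

\begin{lemma}\label{lem:simple}
Let $V$ be a finite-dimensional graded vector space, and let $N$ be a graded $A$-subbimodule of $A\otimes V$.
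\begin{enumerate}
\item[(a)] Either $N$ is cofinite, or $(1\otimes\chi)N=0$ for a nonzero homogeneous $\chi\in V^*$.
\item[(b)] If $N\ne0$, then $N\supseteq A_{\ge m}\otimes b$ for some $m$ and some nonzero homogeneous $b\in V$.
\item[(c)] Every nonzero graded ideal of $A^e$ contains some $A_{\ge m}\otimes A_{\ge m}$. In particular $A^e$ acts faithfully on each $A_{\ge n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\colon A_{\ge n}\to A$ be a nonzero homogeneous bimodule map. Its image is cofinite, so its kernel is zero. Suppose that $c$ has nonzero degree. Replacing $c$ by its inverse and increasing $n$, we may assume that the degree is positive. Then $A_{\ge n}$ is a free $\kk[c]$-module of finite rank. The quotient $A_{\ge n}/(c-1)A_{\ge n}$ is a finite-dimensional left $A$-module in which every nonzero homogeneous element survives. No nonzero homogeneous element of $L$ kills it, contrary to Lemma~\ref{lem:linear}. So $c$ has degree $0$. Subtracting an eigenvalue gives a map with nonzero kernel, so $c$ is a scalar.

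Thus, modulo finite-dimensional bimodules, the shifts of $A$ are pairwise non-isomorphic simple objects with endomorphism ring $\kk$. If $N$ is not cofinite, it follows that $(1\otimes\chi)N$ is finite-dimensional for some nonzero homogeneous $\chi$. Being an ideal, it is zero. This proves (a).

For (b), take a nonzero homogeneous element $\sum a_s\otimes b_s\in N$, with the $a_s$ and the $b_s$ each homogeneous and linearly independent. Apply (a) to the subbimodule of $A\otimes\sum\kk b_s$ that it generates. Part (c) follows from (b), since $AbA$ is cofinite.
\end{proof}

Let $V=L/[L,L]=\omega/\omega^2$. Let $\partial\colon U\to A\otimes V$ be the derivation with $\partial(y)=1\otimes\bar y$ for $y\in L$. Its restriction to $J$ is a bimodule map.

\begin{lemma}\label{lem:dense}
\begin{enumerate}
\item[(a)] $\partial(J)$ is cofinite in $A\otimes V$.
\item[(b)] For each $n$, the image of $\iota(J)$ in $\mf p_1/\mf p_n$ is cofinite. So is the image of $B$ in $A^e/\mf p_n$.
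\item[(c)] $B$ is prime.
\item[(d)] If $\mf r$ is a nonzero graded right ideal of $B$, then $\dim\mf r/\mf r\iota(J)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise Lemma~\ref{lem:simple}(a) gives $0\ne\chi\in V^*$ such that the derivation $\delta$ of $U$ with $\delta(y)=\chi(y)$ preserves $J$. Now $\delta$ lowers order, so $\delta^{r+1}=0$ on $A$. But $\delta^{r+1}(y^{r+1})=(r+1)!\,\chi(y)^{r+1}$.

(b) For $u\in J$ we have $\iota(u)\in\mf p_1$. Its class in $\mf p_1/\mf p_1^2=A\otimes A_+/A_+^2$ is the image of $-\partial(u)$, where $A_+=A_{\ge1}$. So these classes include $A_{\ge m}\otimes A_+/A_+^2$ for some $m$. Taking products, the image of $\iota(J^j)$ in $\mf p_1^j/\mf p_1^{j+1}$ contains the cofinite subspace $(A_{\ge m})^j\otimes A_+^j/A_+^{j+1}$. Now use that $\mf p_1^n\subseteq\mf p_n$ and that $B$ maps onto $A^e/\mf p_1=A$.

(c) Let $\mf a$ be a nonzero graded ideal of $B$, and let $i$ be maximal with $\mf a\subseteq\mf p_i$. The image of $\mf a$ in $\mf p_i/\mf p_{i+1}=A\otimes A_i$ is a nonzero $A$-subbimodule. So it contains some $A_{\ge m}\otimes b$ with $b\neq0$. Obtain $b'$ in the same way from a second such ideal $\mf a'$. Choose a homogeneous $c\in A$ with $b'cb\ne0$. By (b), for all homogeneous $a$ of large degree, $B$ contains an element congruent to $a\otimes c$ modulo $\mf p_{|c|+1}$. Taking the components of lowest degree in the second factor shows that $\mf aB\mf a'\ne0$.

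(d) Let $i$ be maximal with $\mf r\subseteq\mf p_i$. The image of $\mf r$ in $A\otimes A_i$ is a nonzero graded right $A$-submodule, so it is infinite-dimensional. On the other hand, $\mf r\iota(J)\subseteq\mf p_{i+1}$.
\end{proof}

\begin{notation}[$\sigma$, $A^-$, $I$]
If $J^*\ne J$, let $\sigma$ be the identity of $A^e$ and put $A^-=A_+$. If $J^*=J$, then $*$ is an involution of $A$. In that case let $\sigma$ be the automorphism $a\otimes b\mapsto b^*\otimes a^*$ of $A^e$, and put $A^-=\{v\in A:v^*=-v\}$. In the second case $\sigma$ interchanges $\mf p_n$ and $\mf q_n$, and $(c\cdot v)^*=\sigma(c)\cdot v^*$. In both cases $\sigma$ fixes $B$ pointwise and $L\subseteq A^-$.

Let $I=A^e\iota(L)$. This is the annihilator of $1\in A$, so $A^e/I\cong A$. It is also a right $B$-module.
\end{notation}

The key point is that $B_+$ is large in the fixed subspace $I^\sigma$.

\begin{lemma}\label{lem:torsion}
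The right $B$-module $I$ is finitely generated, and $I^\sigma/B_+$ is torsion.
\end{lemma}

\begin{proof}
The rule $(c\cdot1)\otimes\bar y\mapsto c\,\iota(y)$, for $c\in A^e$ and $y\in L$, defines a surjection $A\otimes V\to I/IB_+$. In Sweedler's notation, every $u\in U$ satisfies
\[
u\otimes1=\sum(1\otimes u_{(1)})\,\iota(u_{(2)})\quad\text{in }A^e.
\]
Take $u\in J$ and reduce $u_{(2)}$ modulo $\omega^2$. This shows that the surjection kills $\partial(u)$. By Lemma~\ref{lem:dense}(a), $I/IB_+$ is finite-dimensional. So $I$ is finitely generated.

Let $M=I/I\iota(J)$. This is an $(A^e,A)$-bimodule, finitely generated on each side. If $A^e$ acted faithfully, it would embed in a finite direct sum of shifts of $M$. We would then have $(\hilb A)^2\le C\hilb A$ for some constant $C$ and all $t$ near $1$. This is impossible, because $\hilb A$ is finite on $[0,1)$ and unbounded. By Lemma~\ref{lem:simple}(c), we have $\mf p\mf qM=0$, where $\mf p=\mf p_n$ and $\mf q=\mf q_n$ for some $n\ge1$.

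The ring $A^e/\mf p\mf q$ is left noetherian, since it embeds as a left module in $A^e/\mf p\oplus A^e/\mf q$. So $\mf pM\cap\mf qM$ is a finitely generated left module. It is killed by the cofinite ideal $\mf p+\mf q$, and hence
\[
\dim(\mf pM\cap\mf qM)<\infty.
\]

As a left module over $1\otimes A^{\mathrm{op}}$, or over $A\otimes 1$, the ideal $I$ is a direct summand of $A^e$. So $I/\mf pI$ embeds in $A^e/\mf p$, and $I/\mf q_1I$ embeds in $A^e/\mf q_1$. Also $I\iota(J)\supseteq\iota(\omega J)$, and $\omega J$ is cofinite in $J$. By Lemma~\ref{lem:dense}(b), the natural map $M/\mf pM\to A^e/\mf p_1=A$ has finite-dimensional kernel. Its image $A_+$ is also the image of $B_+$. So $B_+$ has cofinite image in $M/\mf pM$.

Next we show that $M^\sigma\cap\mf pM$ is finite-dimensional. If $J^*=J$, it lies in $\mf pM\cap\mf qM$. Suppose that $J^*\ne J$. Modulo $\mf q_1$, the element $\iota(u)$ is $1\otimes u^*$, and $J^*$ has cofinite image in $A$. So $M/\mf q_1M$ is finite-dimensional. Then $M/\mf qM$ is finite-dimensional as well, and hence so is $\mf pM$.

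It follows that $B_+$ has cofinite image in $M^\sigma=I^\sigma/I^\sigma\iota(J)$. In other words, the finitely generated right module $Y=I^\sigma/B_+$ satisfies $\dim Y/Y\iota(J)<\infty$. The ring $B$ is prime and noetherian. If $Y$ were not torsion, there would be a nonzero homogeneous module map $Y\to B$. Its image would contradict Lemma~\ref{lem:dense}(d).
\end{proof}

\begin{lemma}\label{lem:faithful}
No nonzero element of $A^e$ kills $A^-_{\ge n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple}(c), we may assume that $J^*=J$. Let $G$ be the graded space of pairs $(p,q)\in A^e\oplus A^e$ with $p\cdot v=q\cdot v^*$ for all $v\in A_{\ge n}$. If $b$ kills $A^-_{\ge n}$, then $(b,b)\in G$. So it is enough to show that $G=0$.

If $(p,q)\in G$ and $c\in A^e$, then $(cp,cq)$ and $(pc,q\sigma(c))$ lie in $G$. By Lemma~\ref{lem:simple}(c), $G$ is the graph of an injective degree-preserving map $f$ defined on a graded ideal of $A^e$. Suppose that this ideal is nonzero. It then contains $p=y^m\otimes y^m$ for some $m$, where $y\in L$ is homogeneous and not nilpotent. The element $c=1\otimes y^j$ commutes with $p$, so
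\[
f(cp)=cf(p)=f(p)\sigma(c)\in\mf p_{j|y|}\cap\mf q_{j|y|}.
\]
For $j>2m$ the degree of $cp$ is less than $2j|y|$. Hence $f(cp)=0$, although $cp\neq0$. This contradicts the injectivity of $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $\tau$ be the anti-automorphism $a\otimes b\mapsto b\otimes a$ of $A^e$. It commutes with $\sigma$ and preserves $B$, and $\tau(I)=\iota(L)A^e$. Put
\[
E=I^\sigma\cap\tau(I).
\]
This is a $\tau$-stable $B$-bimodule containing $B_+$ and $\iota(L)(A^e)^\sigma\iota(L)$. By Lemma~\ref{lem:torsion}, the bimodule $E/B_+$ is finitely generated on the left and torsion on the right. So its right annihilator $\mf c$ is a nonzero graded ideal of $B$. We have
\[
E\mf c\subseteq B\qquad\text{and}\qquad\tau(\mf c)E\subseteq B.
\]

We claim that, for each $m$, the space $E\cdot L_{\ge m}$ contains $A^-_{\ge n}$ for some $n$. The space $[L,L_{\ge m}]$ generates a cofinite ideal of $A$. If $J^*=J$ and $v$ is skew, then $(c+\sigma(c))\cdot v=c\cdot v-(c\cdot v)^*$. So in both cases $(A^e)^\sigma\cdot[L,L_{\ge m}]$ contains some $A^-_{\ge n'}$. Hence $E\cdot L_{\ge m}\supseteq[L,A^-_{\ge n'}]$. This last space is cofinite in $A^-$, because $A^-_{\ge n'}$ is a finitely generated $L$-module. The claim follows.

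If $\mf c\cdot L=0$, then $\mf c\tau(\mf c)$ kills $E\cdot L$. As $B$ is prime, $\mf c\tau(\mf c)\ne0$, and this contradicts the claim and Lemma~\ref{lem:faithful}. So $\mf c\cdot L$ is a nonzero graded ideal of $L$, and it contains a tail $L_{\ge m}$. For a suitable $n$ we conclude that
\[
A^-_{\ge n}\subseteq E\cdot L_{\ge m}\subseteq E\mf c\cdot L\subseteq L.
\]
Let $y\in L$ be homogeneous and not nilpotent in $A$. Then $L$ contains $y^{2j+1}$ for all $j\gg0$. These elements span an infinite-dimensional abelian subalgebra, contrary to Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Proofs of the main results}\label{sec:main}

We now drop the standing assumption $(\dagger)$. The following statement is equivalent to Theorem~\ref{ithm1}.

\begin{theorem}\label{thm:main}
Let $L$ be a just infinite graded Lie algebra with $U(L)$ noetherian. Then every nonzero two-sided ideal of $U(L)$ contains a tail of $L$.
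\end{theorem}

\begin{proof}
Put $U=U(L)$, and let $J$ be a nonzero ideal. First suppose that $J$ is graded. If $J\cap L=0$, then Proposition~\ref{prop:reduce} gives an infinite-dimensional bounded graded quotient of some $U(L_{\ge n})$. This contradicts Proposition~\ref{prop:bounded}, applied to $L_{\ge n}$. So $J\cap L$ is a nonzero graded ideal of $L$, and it contains a tail.

In general, the top-degree components of the elements of $J$ span a nonzero graded ideal $J^{\mathrm{top}}$. It contains a tail, so $U/J^{\mathrm{top}}$ has polynomial growth. Hence $\dim U_{\le m}/(J\cap U_{\le m})$ is polynomially bounded in $m$. By Lemma~\ref{lem:basic}(c), we have $J\cap U_m\ne0$ for some $m$. Thus $J$ contains a nonzero graded ideal, and so contains a tail.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $L$ be an infinite-dimensional $\mathbb Z$-graded Lie algebra with $\dim L_0<\infty$, contained in an associative algebra $A$ of growth $\exp(o(\sqrt n))$. Then $U(L)$ is not noetherian.
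\end{corollary}

\begin{proof}
Suppose that $U(L)$ is noetherian. Replace $L$ by its positive or its negative part, whichever is infinite-dimensional. This part is finitely generated, so it is graded in our sense after possibly reversing the degrees. Choose a just infinite graded quotient $M$ of $L$.

Let $X=L_{\le c}$ generate $L$, and let $\gamma(n)$ be the dimension of $(\kk+X)^n\subseteq A$. The adjoint action of $U(L)$ on $L$ factors through $A\otimes A^{\mathrm{op}}$. The image of $U(L)_{\le n}$ there has dimension at most $\gamma(n)^2$. So the image of $U(M)_{\le n}$ in $\End M$ has dimension $\exp(o(\sqrt n))$. By Lemma~\ref{lem:basic}(c), the adjoint module $M$ has nonzero annihilator in $U(M)$. By Theorem~\ref{thm:main}, some tail of $M$ is central. This contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

Our last result allows $L$ to grow at any rate.

\begin{corollary}\label{cor:relative}
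Let $L$ be a just infinite graded Lie subalgebra of a locally finite $\mathbb N$-graded associative algebra $A$. Suppose that, for some $N$, we have $\hilb A\le(\hilb L)^N$ for all $t<1$ near $1$. Then $U(L)$ is not noetherian.
\end{corollary}

\begin{proof}
If $U(L)$ were noetherian, then $U(L)\to A$ would be injective by Theorem~\ref{thm:main}. This contradicts Lemma~\ref{lem:basic}(c).
\end{proof}

\end{document}
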